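\documentclass[11pt,reqno]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\ep}{\epsilon}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\ii}{\mathrm{i}}

\begin{document}

\title{A short proof of the image line charge formula for an inclusion
with eccentric core-shell geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kim and Lim showed that the electric field of a circular core nearly touching
the boundary of its circular shell can blow up only in the shell, and that its
singular part is generated by two image line charges. We give a short,
self-contained proof of this theorem, with constants independent of the gap and
of both conductivities. The repeated reflections across the two circles are the
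integer times of a M\"obius flow, and the analysis rests on one elementary bound
for the derivative of that flow.
\end{abstract}

\noindent{\footnotesize{\bf Mathematics subject classification (MSC2020):
35J25, 35B40, 78A30}}

\tableofcontents

\section{Introduction}

Let $B_i$ and $B_e$ be open disks of fixed radii $r_i<r_e$ with
$\overline{B_i}\subset B_e$. Let $\sigma$ be equal to $k_i$ in the core $B_i$,
to $k_e$ in the shell $B_e\setminus B_i$, and to $1$ elsewhere, where
$0<k_i,k_e<\infty$. Given an entire harmonic function $H$, we study the weak
solution $u$ of
\begin{equation}\label{eq:problem}
\begin{cases}
\nabla\cdot\sigma\nabla u=0 & \text{in }\RR^2,\\
u(z)-H(z)=O(|z|^{-1}) & \text{as }|z|\to\infty,
\end{cases}
\end{equation}
where the point $(x,y)$ is identified with $z=x+\ii y$. The question is how
$\nabla u$ behaves when the gap $\ep=\operatorname{dist}(\p B_i,\p B_e)$ closes
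and the conductivities are allowed to degenerate with it.

Most of the earlier work concerns two separated inclusions. By a theorem of Li
and Vogelius \cite{LV}, the field stays bounded as long as the conductivities
stay away from $0$ and $\infty$. For disks, Ammari et al.\ used repeated
reflections to find the optimal gradient bounds \cite{AKLLL,AKL}, and showed that
the linear part of $H$ is responsible for any blow-up \cite{AKLLZ}. Higher
derivatives were estimated by Dong and Li \cite{DL} and by Dong and Yang
\cite{DY} with Green's functions, and by Ji and Kang \cite{JK} with a spectral
method. The singular term itself was identified by Kang et al.\ \cite{KLY} for
extreme conductivities and by Lim and Yu \cite{LYu} for finite ones. The idea of
replacing the discrete images by a continuous distribution of charge goes back at
least to McPhedran et al.\ \cite{MPM}.

For the core-shell geometry, exact solutions were given by Obnosov \cite{Ob}, and
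the singular term was found by Kim and Lim \cite[Theorem 5.2]{KL}. Their proof
starts from layer potentials and a conjugate problem, and removes the nonlinear
part of $H$ by splitting a series according to the index and the bipolar angle.
It then solves the problem a second time by separation of variables, applies a
summation lemma from \cite{LYu}, and converts the resulting Lerch transcendents
into line charges. Hong and Lim \cite{HL} followed the same route for boundary
value problems in a disk. We know of no other proof of the theorem.

The purpose of this paper is to prove the theorem of Kim and Lim directly. It
says that $\nabla(u-H)$ is bounded outside the shell, that blow-up requires
$k_e\ll\min\{1,k_i\}$, and that for $k_e<\min\{1,k_i\}$ one has, in the shell,
\begin{align}
u(z)={}&H(z)+\frac{C_xr_*^2}{2}\left[\int_{-\infty}^{-\alpha}\ln|z-s|\,
\varphi_1(s)\,ds-\int_{\alpha}^{c_i}\ln|z-s|\,\varphi_2(s)\,ds\right]\notag\\
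&+\frac{C_yr_*^2}{2}\left[\int_{-\infty}^{-\alpha}\frac{y\,\psi_1(s)}{|z-s|^2}\,ds
-\int_{\alpha}^{c_i}\frac{y\,\psi_2(s)}{|z-s|^2}\,ds\right]+r(z)
\label{eq:formula}
\end{align}
with $\nabla r$ bounded. Here $(C_x,C_y)=\nabla H(0)$, the numbers
$r_*,\alpha,c_i$ depend on the geometry, and the densities are explicit. The
precise statement is Theorem \ref{thm:main}.

We write the iterates of the combined reflection as the integer times of a flow
$T_t$, and observe that
\[
|T_t'(z)|\le\frac{1}{1+\kappa^2(|z|^2+\alpha^2)\,t^2}\qquad(\Re z>0,\ t\ge0),
\]
where $\kappa$ is comparable to $1$. This bound disposes of the nonlinear part of
$H$. It also shows that $t\mapsto T_t'(z)$ has total variation at most $2\pi$,
which controls the reflection series for all conductivities at once and allows us
to replace the series by an integral. That integral is already a line charge,
spread along the path of the pole of $T_t$.

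The reflection series is classical, and the comparison of a sum with an integral
is the idea of Lim and Yu \cite{LYu}. Differentiation in the number of
reflections was used by Dong and Yang \cite{DY}, who estimate the terms in three
ranges of the index. Our contribution is to reduce all the estimates to the bound
above, so that no splitting into ranges, layer potential theory, Fourier series
or special function is needed. No result of the cited papers is used in the
proof.

Section \ref{sec:geometry} introduces the flow. In section \ref{sec:series} we
solve \eqref{eq:problem} and bound the gradient, and in section
\ref{sec:integral} we pass from the series to an integral. The line charge
formula is proved in section \ref{sec:line}.

\section{The M\"obius flow}\label{sec:geometry}

\subsection{Geometry of the two circles}

Throughout, $0<\ep\le(r_e-r_i)/2$, the index $j$ stands for $i$ or $e$, and $C$
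denotes a positive constant that depends only on $r_i$ and $r_e$. We use the
coordinates of \cite{KL}. With $d=r_e-r_i-\ep$, the centers of the disks are the
positive real numbers
\[
c_i=\frac{r_e^2-r_i^2-d^2}{2d},\qquad c_e=c_i+d .
\]
For this choice of origin, $c_i^2-r_i^2=c_e^2-r_e^2=\alpha^2$, where
\[
\alpha=\frac{\sqrt{\ep(2r_i+\ep)(2r_e-\ep)(2r_e-2r_i-\ep)}}{2d}.
\]
Hence $\overline{B_e}$ lies in the half-plane $\Pi=\{\Re z>0\}$. Since
$\alpha<c_e<2r_e$, it also lies in the disk $\{|z|<3r_e\}$.

Define $\xi_j$ by $\sinh\xi_j=\alpha/r_j$, so that
$e^{-2\xi_j}=(c_j-\alpha)/(c_j+\alpha)$, and put
\[
r_*=\sqrt{\frac{2r_ir_e}{r_e-r_i}},\qquad \delta=\xi_i-\xi_e,\qquad
\kappa=\frac{\delta}{\alpha}=\int_{1/r_e}^{1/r_i}\frac{dp}{\sqrt{1+\alpha^2p^2}} .
\]
The two ratios
\[
\lambda=\frac{\kappa r_*^2}{2},\qquad
\mu=\frac{r_*\delta}{2\sqrt\ep}=\lambda\,\frac{\alpha}{r_*\sqrt\ep}
\]
extend to smooth positive functions of $\ep\in[0,(r_e-r_i)/2]$, and both are
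equal to $1$ at $\ep=0$. Therefore
\begin{equation}\label{eq:constants}
\kappa\ge 1/C,\qquad \mu\ge1/C,\qquad \alpha\ge\sqrt\ep/C,\qquad
|\lambda-1|+|\mu-1|\le C\ep .
\end{equation}

The reflection across $\p B_j$ is
\[
R_j(z)=c_j+\frac{r_j^2}{\bar z-c_j}=\frac{c_j\bar z-\alpha^2}{\bar z-c_j}.
\]
It maps the complement of $B_j$ into $\overline{B_j}$ and scales lengths by
$r_j^2/|z-c_j|^2$. Thus, for $v\in C^1(\overline{B_e})$,
\begin{equation}\label{eq:contract}
|\nabla(v\circ R_j)|\le\sup_{B_e}|\nabla v|\qquad\text{outside }B_j .
\end{equation}
Since $R_j(z)\mp\alpha=(c_j\mp\alpha)(\bar z\pm\alpha)/(\bar z-c_j)$, we have
\begin{equation}\label{eq:omega}
\omega(R_j(z))=\frac{e^{-2\xi_j}}{\overline{\omega(z)}},\qquad\text{where}\quad
\omega(z)=\frac{z-\alpha}{z+\alpha}.
\end{equation}
In particular $B_j=\{|\omega|<e^{-\xi_j}\}$, while $\Pi=\{|\omega|<1\}$.

\subsection{The flow associated with the combined reflection}

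For $t\ge0$ define the M\"obius map $T_t$ by
$\omega\circ T_t=e^{-2\delta t}\omega$. It maps each disk $\{|\omega|<q\}$,
$q\le1$, into itself, and \eqref{eq:omega} shows that $T_n$ is the $n$-th iterate
of $T_1=R_i\circ R_e$. Explicitly,
\[
T_t(z)=\frac{z\cosh\delta t+\alpha\sinh\delta t}{D_t(z)},\qquad
D_t(z)=\cosh\delta t+\frac{z}{\alpha}\sinh\delta t .
\]
With a prime denoting $d/dz$, we have $T_t'=D_t^{-2}$ and
$\p_tD_t=\kappa T_tD_t$. Hence
\begin{equation}\label{eq:ode}
\p_tT_t'=-2\kappa\,T_t\,T_t' .
\end{equation}

\begin{lemma}\label{lem:flow}
Let $z\in\Pi$ and $\rho=(|z|^2+\alpha^2)^{1/2}$. For all $t\ge0$,
\begin{equation}\label{eq:key}
|T_t'(z)|\le\frac1{1+\kappa^2\rho^2t^2},\qquad |T_t(z)|\le2\rho .
\end{equation}
Consequently,
\begin{equation}\label{eq:sums}
\sum_{n=1}^\infty|T_n'(z)|\le\frac{\pi}{2\kappa\rho},\qquad
\int_0^\infty|T_t'(z)|\,dt\le\frac{\pi}{2\kappa\rho},\qquad
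\int_0^\infty|\p_tT_t'(z)|\,dt\le2\pi .
\end{equation}
\end{lemma}

\begin{proof}
Because $\Re z>0$,
\[
|D_t(z)|^2\ge\cosh^2\delta t+\frac{|z|^2}{\alpha^2}\sinh^2\delta t
=1+\frac{\rho^2}{\alpha^2}\sinh^2\delta t\ge1+\kappa^2\rho^2t^2 .
\]
Also $|D_t(z)|\ge\cosh\delta t$, so $|T_t(z)|\le|z|+\alpha\le2\rho$. This proves
\eqref{eq:key}. The majorant $(1+\kappa^2\rho^2t^2)^{-1}$ is decreasing and has
integral $\pi/(2\kappa\rho)$, which gives the first two bounds in
\eqref{eq:sums}. The third follows from the second, since
$|\p_tT_t'|\le4\kappa\rho\,|T_t'|$ by \eqref{eq:ode}.
\end{proof}

\section{Series solution and gradient bounds}\label{sec:series}

\subsection{Solution by repeated reflections}

The conductivities enter through the following numbers in $(-1,1)$:
\[
\tau_i=\frac{k_i-k_e}{k_i+k_e},\qquad \tau_e=\frac{1-k_e}{1+k_e},\qquad
\tau=\tau_i\tau_e .
\]
Write $H=\Re f$ with $f$ entire, so that $f'(0)=C_x-\ii C_y$, and let
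\[
M=\sup_{|z|\le3r_e}\big(|f'(z)|+|f''(z)|\big).
\]
We set
\[
F=\sum_{n=0}^\infty\tau^n f\circ T_n,\qquad U=\Re F,\qquad
V=\tau_i\,U\circ R_i .
\]
The series converges uniformly on each disk $\{|\omega|\le q\}$ with $q<1$. So
$U$ is harmonic in $\Pi$, and $V$ is harmonic in a neighborhood of the complement
of $B_i$, including $\infty$. Shifting the index gives
\begin{equation}\label{eq:functional}
U=H+\tau\,U\circ T_1=H+\tau_e\,V\circ R_e .
\end{equation}

\begin{lemma}\label{lem:solution}
There is a constant $b$ such that the solution of \eqref{eq:problem} is
\begin{equation}\label{eq:solution}
u=b+\begin{cases}
(1+\tau_e)(1-\tau_i)\,U&\text{in }B_i,\\
(1+\tau_e)(U-V)&\text{in }B_e\setminus B_i,\\
H+\tau_e\,H\circ R_e-(1-\tau_e^2)\,V&\text{in }\RR^2\setminus B_e .
\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
Each expression is harmonic up to the boundary of its region. We check that the
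potential and the flux are continuous across the circles. On $\p B_j$,
composition with $R_j$ preserves the value of a function and reverses the sign of
its normal derivative $\p_\nu$. So on $\p B_i$,
\[
U-V=(1-\tau_i)U,\qquad \p_\nu(U-V)=(1+\tau_i)\p_\nu U,
\]
and both conditions hold because $k_e(1+\tau_i)=k_i(1-\tau_i)$. On $\p B_e$,
\eqref{eq:functional} gives
\[
U-V=H-(1-\tau_e)V,\qquad \p_\nu(U-V)=\p_\nu H-(1+\tau_e)\p_\nu V .
\]
The third expression in \eqref{eq:solution} therefore has the value
$(1+\tau_e)(U-V)$ and the normal derivative $(1-\tau_e)\p_\nu(U-V)$ there. Both
conditions hold because $k_e(1+\tau_e)=1-\tau_e$.

Finally, $H\circ R_e$ and $V$ are harmonic at $\infty$, so $b$ can be chosen to
make $u-H=O(|z|^{-1})$. The difference of two solutions of \eqref{eq:problem}
tends to $0$ at infinity, and hence vanishes by the maximum principle.
\end{proof}

\subsection{Reduction to the linear term and bounds for the gradient}

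For $f(z)=z$, the derivative $F'$ is
\[
S(z)=\sum_{n=0}^\infty\tau^nT_n'(z).
\]

\begin{lemma}\label{lem:linear}
In $B_e$ we have
\begin{equation}\label{eq:linear}
|F'-f'(0)S|\le CM,\qquad |\nabla U|=|F'|\le\frac{CM}{1-\tau}.
\end{equation}
\end{lemma}

\begin{proof}
Let $z\in B_e$. Then $\rho\le C$ and $T_n(z)\in B_e$, so
$|f'(T_n(z))-f'(0)|\le M|T_n(z)|\le2M\rho$. By Lemma \ref{lem:flow},
\[
|F'(z)-f'(0)S(z)|\le2M\rho\sum_{n=0}^\infty|T_n'(z)|
\le2M\rho+\frac{\pi M}{\kappa}\le CM .
\]
The last bound in \eqref{eq:sums} gives
\[
(1-\tau)|S|=\Big|1+\sum_{n=1}^\infty\tau^n\big(T_n'-T_{n-1}'\big)\Big|\le1+2\pi .
\]
Since $0<1-\tau<2$, the second estimate in \eqref{eq:linear} follows.
\end{proof}

\begin{cor}\label{cor:bounds}
We have $|\nabla(u-H)|\le CM$ in $B_i$ and in $\RR^2\setminus\overline{B_e}$, and
\begin{equation}\label{eq:shell}
|\nabla u|\le CM\Big(1+\frac{\min\{1,k_i\}}{k_e}\Big)\qquad
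\text{in }B_e\setminus\overline{B_i}.
\end{equation}
If $\nabla H(0)=0$, then $|\nabla(u-H)|\le CM$ in all three regions.
\end{cor}

\begin{proof}
Let $N=\sup_{B_e}|\nabla U|$. By \eqref{eq:contract} and \eqref{eq:solution},
$|\nabla u|\le(1+\tau_e)(1-\tau_i)N$ in the core, $|\nabla u|\le2(1+\tau_e)N$ in
the shell, and $|\nabla(u-H)|\le M+(1-\tau_e^2)N$ in the exterior. Now use
$N\le CM/(1-\tau)$ together with
\[
\frac{(1+\tau_e)(1-\tau_i)}{1-\tau}=\frac{2}{1+k_i},\qquad
\frac{1+\tau_e}{1-\tau}=\frac1{1+k_i}+\frac{k_i}{k_e(1+k_i)},\qquad
\frac{1-\tau_e^2}{1-\tau}\le\frac{1-\tau_e^2}{1-|\tau_e|}\le2 .
\]
If $f'(0)=0$, use instead the bound $N\le CM$ from \eqref{eq:linear}.
\end{proof}

The last assertion is the decomposition theorem \cite[Theorem 3.7]{KL}.

\section{Asymptotics of the singular term}\label{sec:integral}

From here until Theorem \ref{thm:main} we assume $k_e<\min\{1,k_i\}$, that is,
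$0<\tau_i,\tau_e<1$. Put
\begin{equation}\label{eq:beta}
\beta=\frac{r_*(-\ln\tau)}{4\sqrt\ep}>0,\qquad
\psi(s)=\Big(\frac{s+\alpha}{s-\alpha}\Big)^\beta\quad(s\le-\alpha).
\end{equation}

\begin{lemma}\label{lem:integral}
For all $z\in\Pi$,
\[
\left|S(z)-\frac{r_*^2}{2}\int_{-\infty}^{-\alpha}
\frac{\psi(s)}{(z-s)^2}\,ds\right|\le C .
\]
\end{lemma}

\begin{proof}
Let $m(t)=\tau^tT_t'(z)$. By Lemma \ref{lem:flow},
\begin{equation}\label{eq:quadrature}
\Big|S(z)-\int_0^\infty m(t)\,dt\Big|\le\int_0^\infty|\p_tm|\,dt
\le\int_0^\infty\big(|\ln\tau|\,\tau^t+|\p_tT_t'(z)|\big)\,dt\le1+2\pi .
\end{equation}
The pole of $T_t$ is $s=-\alpha\coth\delta t$, and it runs from $-\infty$ to
$-\alpha$ as $t$ runs from $0$ to $\infty$. Along this path,
\[
z-s=\frac{\alpha D_t(z)}{\sinh\delta t},\qquad
ds=\frac{\alpha\delta\,dt}{\sinh^2\delta t},\qquad
\psi(s)=e^{-2\beta\delta t}=\tau^{\mu t}.
\]
Hence we have the exact identity
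\begin{equation}\label{eq:pole}
\frac{r_*^2}{2}\int_{-\infty}^{-\alpha}\frac{\psi(s)}{(z-s)^2}\,ds
=\int_0^\infty\lambda\,\tau^{\mu t}\,T_t'(z)\,dt .
\end{equation}
With $p=t|\ln\tau|$, the mean value theorem and \eqref{eq:constants} give
\[
|\lambda\tau^{\mu t}-\tau^t|\le|\lambda-1|+|\mu-1|\,p\,e^{-\min\{1,\mu\}p}\le C\ep .
\]
By \eqref{eq:sums} and $\rho\ge\alpha$, the right side of \eqref{eq:pole} thus
differs from $\int_0^\infty m\,dt$ by at most $C\ep/\alpha\le C$. Together with
\eqref{eq:quadrature}, this proves the lemma.
\end{proof}

\section{The line charge formula}\label{sec:line}

\subsection{A line charge and its reflection}

The function $\psi$ decreases from $1$ at $-\infty$ to $0$ at $-\alpha$, so
$\varphi=-\psi'$ is a probability density on $(-\infty,-\alpha)$, and it is
$O(s^{-2})$ at $-\infty$. The reflection $R_i$ maps this half-line onto
$(\alpha,c_i)$. On that interval put
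$\widetilde\psi=\psi\circ R_i$ and $\widetilde\varphi=\widetilde\psi\,'$. Since
$\psi=\omega^{-\beta}$, \eqref{eq:omega} gives
\[
\widetilde\psi(s)=e^{2\beta\xi_i}\Big(\frac{s-\alpha}{s+\alpha}\Big)^\beta .
\]
Define
\begin{align*}
W(z)&=\frac{r_*^2}{2}\int_{-\infty}^{-\alpha}\Big(C_x\ln|z-s|\,\varphi(s)
+C_y\frac{y\,\psi(s)}{|z-s|^2}\Big)\,ds\qquad(z\in\Pi),\\
\widetilde W(z)&=\frac{r_*^2}{2}\int_{\alpha}^{c_i}\Big(C_x\ln|z-s|\,
\widetilde\varphi(s)+C_y\frac{y\,\widetilde\psi(s)}{|z-s|^2}\Big)\,ds
\qquad(z\notin B_i).
\end{align*}

\begin{lemma}\label{lem:line}
We have $|\nabla(U-W)|\le CM$ in $B_e$, and
$|\nabla(\widetilde W-W\circ R_i)|\le CM$ outside $B_i$.
\end{lemma}

\begin{proof}
For $z\in\Pi$ let $G(z)=\int_{-\infty}^{-\alpha}\log(z-s)\,\varphi(s)\,ds$, with
the principal branch of the logarithm. We integrate by parts in $G'$ and in
$\Im G$. The boundary terms vanish, because $\psi(-\alpha)=0$ and because
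$(z-s)^{-1}$ and $\arg(z-s)$ tend to $0$ as $s\to-\infty$. Thus
\[
G'(z)=\int_{-\infty}^{-\alpha}\frac{\psi(s)}{(z-s)^2}\,ds,\qquad
\Im G(z)=\int_{-\infty}^{-\alpha}\frac{y\,\psi(s)}{|z-s|^2}\,ds .
\]
The second formula shows that $W=\frac12r_*^2\,\Re\{f'(0)G\}$. By the first
formula and Lemmas \ref{lem:linear} and \ref{lem:integral},
\[
|\nabla(U-W)|=\big|F'-\tfrac12r_*^2f'(0)G'\big|\le CM\qquad\text{in }B_e .
\]

Next let $z\notin B_i$, $s<-\alpha$ and $\tilde s=R_i(s)$. The definition of
$R_i$ gives
\[
|R_i(z)-s|=\frac{|s-c_i|}{|z-c_i|}\,|z-\tilde s|,\qquad
\Im R_i(z)=\frac{r_i^2\,y}{|z-c_i|^2},\qquad
|d\tilde s|=\frac{r_i^2\,|ds|}{|s-c_i|^2}.
\]
It follows that
\[
\frac{\Im R_i(z)}{|R_i(z)-s|^2}\,|ds|=\frac{y}{|z-\tilde s|^2}\,|d\tilde s| .
\]
Also $\varphi(s)\,|ds|=\widetilde\varphi(\tilde s)\,|d\tilde s|$, since
$\psi(s)=\widetilde\psi(\tilde s)$. Changing the variable from $s$ to $\tilde s$
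and using $\int\varphi\,ds=1$, we obtain
\[
W(R_i(z))=\widetilde W(z)-\tfrac12C_xr_*^2\ln|z-c_i|+\text{const}.
\]
The gradient of $\ln|z-c_i|$ has length at most $1/r_i$ outside $B_i$, which
gives the second estimate.
\end{proof}

\subsection{Asymptotic formula in the shell}

We can now prove \cite[Theorem 5.2]{KL}, with the dependence of the bounds on
$H$, $k_i$ and $k_e$ made explicit.

\begin{theorem}\label{thm:main}
Let $0<\ep\le(r_e-r_i)/2$ and $0<k_i,k_e<\infty$, and let $u$ solve
\eqref{eq:problem} for an entire harmonic function $H$. The following statements
hold with a constant $C$ that depends only on $r_i$ and $r_e$.
\begin{itemize}
\item[\rm(a)] In $B_i$ and in $\RR^2\setminus\overline{B_e}$ we have
$|\nabla(u-H)|\le CM$.
\item[\rm(b)] In the shell, \eqref{eq:shell} holds. Hence the gradient can blow
up only if $k_e/\min\{1,k_i\}\to0$, or equivalently $\tau_i,\tau_e\to1$.
\item[\rm(c)] If $k_e<1$ and $k_e<k_i$, then \eqref{eq:formula} holds in
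$B_e\setminus B_i$ with $|\nabla r|\le CM$. With $\beta$ as in \eqref{eq:beta},
the densities are
\begin{align*}
\varphi_1(s)&=(\tau+\tau_e)\,2\alpha\beta\,
\frac{|s+\alpha|^{\beta-1}}{|s-\alpha|^{\beta+1}},&
\psi_1(s)&=(\tau+\tau_e)\Big(\frac{s+\alpha}{s-\alpha}\Big)^\beta,\\
\varphi_2(s)&=(\tau+\tau_i)\,2\alpha\beta\,e^{2\beta\xi_i}\,
\frac{(s-\alpha)^{\beta-1}}{(s+\alpha)^{\beta+1}},&
\psi_2(s)&=(\tau+\tau_i)\,e^{2\beta\xi_i}\Big(\frac{s-\alpha}{s+\alpha}\Big)^\beta .
\end{align*}
\end{itemize}
\end{theorem}

In \cite{KL} the density $\varphi_1$ is written without absolute values. Both
bases are negative there, and the two expressions agree when the powers are taken
on the same branch.

\begin{proof}
Parts (a) and (b) are contained in Corollary \ref{cor:bounds}. For (c), note that
\[
(\varphi_1,\psi_1)=(\tau+\tau_e)(\varphi,\psi),\qquad
(\varphi_2,\psi_2)=(\tau+\tau_i)(\widetilde\varphi,\widetilde\psi).
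\]
So \eqref{eq:formula} reads
$u=H+(\tau+\tau_e)W-(\tau+\tau_i)\widetilde W+r$. On the other hand, Lemma
\ref{lem:solution} gives $u=b+(1+\tau_e)U-(\tau+\tau_i)\,U\circ R_i$ in the
shell. Subtracting, we find
\begin{align*}
r={}&b-H+(1-\tau)U+(\tau+\tau_e)(U-W)\\
&-(\tau+\tau_i)\,(U-W)\circ R_i+(\tau+\tau_i)\big(\widetilde W-W\circ R_i\big).
\end{align*}
The gradient of $(1-\tau)U$ is at most $CM$ by \eqref{eq:linear}. The same is
true of the last three terms by Lemma \ref{lem:line} and \eqref{eq:contract}, and
of $H$ by the definition of $M$.
\end{proof}

\section{Conclusion}

The gradient bounds and the line charge formula for the core-shell structure both
follow from the inequalities \eqref{eq:key} for the flow generated by the two
reflections. The flow also explains the form of the answer. The first line charge
lies on the path of the pole of $T_t$, its dipole density is proportional to the
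weight $\tau^t$ of the reflection series up to the factor $\mu=1+O(\ep)$ in the
exponent, and the second line charge is, up to a constant factor, its reflection
in the core. We have not treated the companion formula of \cite{KL} for two
separated disks.

\end{document}
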